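\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}
\newcommand{\E}{{\mathscr E}}
\newcommand{\R}{{\mathscr R}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\vle}{\preccurlyeq}

\begin{document}
\title{Groups with boundedly finite right Engel sinks\\ are finite-by-Engel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A right Engel sink of an element $g$ of a group $G$ is a set that contains, for each $x\in G$, all but finitely many terms of the sequence $[g,x]$, $[[g,x],x],\dots$. Left Engel sinks are defined in the same way from the sequences $[x,g]$, $[[x,g],g],\dots$.

We prove that if every element of an arbitrary group $G$ has a right Engel sink with at most $m$ elements, then $G$ has a finite normal subgroup $N$, of order bounded in terms of $m$, such that $G/N$ is an Engel group. This was known for finite, compact and linear groups. No topological, residual or local finiteness condition is imposed here, and the sinks are not assumed to generate finite subgroups. That they do so is proved by carrying out, inside an infinite group, part of the local analysis from the Odd Order Theorem. We also extend Heineken's theorem to sinks: in any group, if $g$ has a right Engel sink with $m$ elements, then $g^{-1}$ has a left Engel sink with at most $m^2$ elements.
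\end{abstract}
\maketitle

\section{Introduction}

For elements $a,b$ of a group, put $[a,{}_0b]=a$ and $[a,{}_{n+1}b]=[[a,{}_nb],b]$. A group is an Engel group if each sequence $[a,{}_nb]$ reaches $1$. Finite Engel groups are nilpotent by Zorn's theorem. Engel groups that are profinite, or more generally compact, are locally nilpotent by the theorems of Wilson and Zelmanov \cite{wi-ze} and Medvedev \cite{med}. Golod's examples \cite{gol} show that Engel groups in general are not locally nilpotent.

The distance of a group from being Engel is measured by Engel sinks. An element $g\in G$ is \emph{almost right Engel} if there is a finite set $\R(g)$, a \emph{right Engel sink} of $g$, such that for each $x\in G$
$$
[g,{}_nx]\in \R(g)\qquad\text{for all large enough }n.
$$
It is \emph{almost left Engel} if there is a finite set $\E(g)$, a \emph{left Engel sink} of $g$, such that for each $x\in G$
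$$
[x,{}_ng]\in \E(g)\qquad\text{for all large enough }n.
$$
In both cases the threshold for $n$ may depend on $x$ and $g$. The symbols $\R(g)$ and $\E(g)$ will denote the smallest such sets.

Khukhro and Shumyatsky showed that a compact group is finite-by-(locally nilpotent) if all its elements are almost left Engel \cite{ks18}, or if all are almost right Engel \cite{ks19}. When the sinks have at most $m$ elements, they bounded the order of the finite normal subgroup in terms of $m$. Shumyatsky obtained analogous structure theorems for linear groups \cite{shu1,shu2}. Later work treats, among other things, countable sinks in compact groups \cite{ks21} and the sinks of a single element of a finite group \cite{gu-tr,ks26}.

All these results concern classes in which Engel groups are locally nilpotent, and their proofs depend on the structure theory of those classes. They leave open the basic question of whether a group with small sinks is close to an Engel group. We answer it for right sinks, with no restriction on the group.

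\begin{theorem}\label{t-main}
Let $m$ be a positive integer, and let $G$ be any group in which every element has a right Engel sink of cardinality at most $m$. Then $G$ has a finite normal subgroup $N$ of order bounded in terms of $m$ such that $G/N$ is an Engel group.
\end{theorem}

Conversely, if $G/N$ is an Engel group, then $N$ is a right Engel sink of every element. So the finite-by-Engel groups are exactly the groups with boundedly finite right Engel sinks. This is an Engel counterpart of B.~H.~Neumann's theorem \cite{neu} that the finite-by-abelian groups are exactly those in which the sets $\{[g,x]\mid x\in G\}$ are boundedly finite. As in Neumann's theorem, the uniform bound cannot be dropped: consider the restricted direct product of infinitely many copies of $S_3$. For compact groups, Theorem~\ref{t-main} and Medvedev's theorem give back the quantitative result of \cite{ks19}.

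By a theorem of Heineken \cite{hei}, the inverse of a right Engel element is left Engel. The question of a similar implication for almost Engel elements was raised in the introduction of \cite{ks19}. For finite groups, a bound for left sinks in terms of right sinks was recently obtained in \cite{ks26} by using the classification of finite simple groups. The exact analogue of Heineken's theorem turns out to hold in every group.

\begin{theorem}\label{t-hei}
If $g$ is an almost right Engel element of a group $G$, then $g^{-1}$ is almost left Engel and $|\E(g^{-1})|\leq |\R(g)|^2$.
\end{theorem}

In particular, the main theorems of \cite{ks19} and \cite{shu2} follow at once from their left-hand versions in \cite{ks18} and \cite{shu1}. We do not know whether Theorem~\ref{t-main} remains true for left sinks.

The main difficulty in Theorem~\ref{t-main} is that a sink is only a set. At the outset a counterexample need not contain any non-nilpotent finite subgroup; it might resemble a Tarski monster. The central step is to show that if a group with boundedly finite right sinks has an element with finite centralizer, then the group is locally finite (Proposition~\ref{p-key}). For this we adapt Bender's proof of the Feit--Thompson Uniqueness Theorem \cite{ben70,be-gl} to an infinite ambient group. We use the finite case of Theorem~\ref{t-main} from \cite{ks19}, which depends on the classification, but not the Wilson--Zelmanov theorem.

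In \S\,\ref{s-sinks} we prove Theorem~\ref{t-hei} and show that, in the absence of finite conjugacy classes, almost every pair of elements is an Engel pair. The subgroup $N$ is constructed in \S\,\ref{s-lf}, where we also set up an induction on $m$. Finite centralizers are the subject of \S\,\ref{s-cent}, and the proof of Theorem~\ref{t-main} is completed in \S\,\ref{s-gen}.

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. For a finite group $K$, the Fitting subgroup, hypercentre and nilpotent residual are denoted by $F(K)$, $Z_\infty(K)$ and $\gamma_\infty(K)$. By \emph{Baer's theorem} \cite[12.3.7]{rob}, in a group with the maximal condition the left Engel elements form the Fitting subgroup and the right Engel elements form the hypercentre. Standard facts on coprime action \cite[Ch.~8]{ku-st} are used freely. For subgroups $A,B$ we write $A\vle B$ if $|A:A\cap B|$ is finite, and $A\sim B$ if $A\vle B\vle A$; both relations are transitive. A quantity is \emph{$m$-bounded} if it has an upper bound depending only on $m$.

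\section{Engel sinks and recurrent elements}\label{s-sinks}

Call an element $z$ \emph{$x$-recurrent} if $[z,{}_kx]=z$ for some $k\geq 1$. A \emph{recurrent element} of a group $H$ is an element of $H$ that is $x$-recurrent for some $x\in H$. A finite sink $\E(x)$ is the set of all $x$-recurrent elements. A finite sink $\R(g)$ is the set of $x$-recurrent terms of the sequences $[g,{}_nx]$, as $x$ runs over the group; see \cite[Lemmas~2.1 and~2.2]{ks19}. Both sinks contain $1$.

\begin{proof}[Proof of Theorem~\ref{t-hei}]
Put $x=g^{-1}$ and let $y\in G$. Heineken's identity $[y,{}_{n+1}x]=[x^{-1},{}_nx^{y^{-1}}]^{yx}$, valid for $n\geq 1$, shows that
\begin{equation}\label{e-hei}
[y,{}_nx]\in \R(x^{-1})^{yx}\qquad\text{for all large enough }n.
\end{equation}
So the sequence $[y,{}_nx]$ takes finitely many values, and its terms are eventually $x$-recurrent. It remains to count the $x$-recurrent elements.

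If $y$ is $x$-recurrent, then $y$ and $[y,x]$ occur infinitely often in this sequence. By \eqref{e-hei}, the elements
$$
u=y^{(yx)^{-1}}=yxyx^{-1}y^{-1}\qquad\text{and}\qquad v=[y,x]^{(yx)^{-1}}=yxy^{-1}x^{-1}
$$
lie in $\R(g)$. Since $vx=yxy^{-1}$, we have $u^{vx}=y$. Thus $y$ is determined by the pair $(u,v)\in \R(g)\times\R(g)$.
\end{proof}

Let $\X_m$ be the class of groups in which all right Engel sinks have at most $m$ elements. It is closed under subgroups and quotients. By Theorem~\ref{t-hei}, all left sinks in a group of this class are finite. Sinks in a quotient are the images of sinks, so recurrent elements lift to recurrent elements.

We record some simple observations about a group $G\in\X_m$. The centralizer $C_G(g)$ permutes the finite sets $\E(g)$ and $\R(g)$, whence
\begin{equation}\label{e-cent}
C_G(g)\vle C_G(z)\qquad\text{for all }z\in\E(g)\cup\R(g).
\end{equation}
If $A$ and $B$ are $x$-invariant subgroups with $[A,B]=1$, then
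\begin{equation}\label{e-prod}
[ab,{}_nx]=[a,{}_nx][b,{}_nx]\qquad\text{for all }a\in A,\ b\in B.
\end{equation}
In particular, the $x$-recurrent elements of an $x$-invariant abelian section form a finite subgroup, which is trivial if the section is torsion-free. Finally, the terms $[y,{}_nx]$, $n\geq 0$, form a finite set, and $y^x=y[y,x]$. Hence each finite subset of an $x$-invariant locally finite subgroup lies in a finite $x$-invariant subgroup.

We say that $G\in\X_m$ is \emph{reduced} if no nontrivial recurrent element of $G$ has a finite conjugacy class. A subset of $G$ is \emph{thin} if it is covered by finitely many cosets of subgroups of infinite index. By Neumann's covering lemma \cite{neu}, the whole group is not thin. Therefore a coset of a subgroup of finite index is not thin, and neither is the complement of a proper subgroup, since finitely many translates of either set cover $G$.

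\begin{lemma}\label{l-thin}
Let $G\in\X_m$ be reduced.

{\rm (a)} For each $x\in G$, the set of $y$ such that $[y,{}_nx]\ne1$ for all $n$ is thin.

{\rm (b)} For each $y\in G$, the set of $x$ such that $[y,{}_nx]\ne1$ for all $n$ is thin.

{\rm (c)} Every finite quotient of $G$ is nilpotent.
\end{lemma}

\begin{proof}
(a) For such an element $y$, formula \eqref{e-hei} gives $r\in\R(x^{-1})$ and $1\ne z\in\E(x)$ with $r^{yx}=z$. There are finitely many pairs $(r,z)$. Each confines $y$ to a coset of $C_G(r)$, which has infinite index because $r$ is conjugate to $z$.

(b) For such an element $x$, there are $z,z'\in\R(y)$ with $z\neq 1$ and $[z,x]=z'$. Each pair $(z,z')$ confines $x$ to a coset of $C_G(z)$.

(c) By (b), any pair of elements of a finite quotient lifts to a pair $y,x$ with $[y,{}_nx]=1$ for some $n$. Now apply Zorn's theorem.
\end{proof}

The next lemma is the source of nearly all the contradictions in our proof. The backward induction along an Engel sequence on which it rests is classical; for its use with sinks in finite simple groups, see \cite[\S\,3]{ks26}.

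\begin{lemma}\label{l-trap}
Let $G\in\X_m$ be reduced, and let $x\in M\leq G$. Suppose that $x^h\in M$ implies $h\in M$ for all $h\in G$. Then $M=G$.
\end{lemma}

\begin{proof}
If $[h,x]=(x^{-1})^hx$ lies in $M$, then so does $h$. Hence $M$ contains every $y$ such that $[y,{}_nx]=1$ for some $n$. By Lemma~\ref{l-thin}(a) the set $G\setminus M$ is thin, so $M=G$.
\end{proof}

We end the section with two facts that come from finite group theory.

\begin{lemma}\label{l-coprime}
{\rm (a)} If $\alpha$ is a $p'$-automorphism of a finite $p$-group $P$, then $[v,\alpha]$ is $\alpha$-recurrent for every $v\in P$.

{\rm (b)} In a group in $\X_m$, an element $x$ of finite order prime to $p$ centralizes every divisible abelian $p$-subgroup $T$ that it normalizes.
\end{lemma}

\begin{proof}
(a) It is enough to show that $s\mapsto[s,\alpha]$ is injective on the finite set $\{[v,\alpha]\mid v\in P\}$, since it then permutes this set. If $[a,\alpha]$ and $[b,\alpha]$ have the same image, then $[a,\alpha]=c[b,\alpha]$ with $c\in C_P(\alpha)$. By induction applied to $P/Z(P)$, we have $c\in Z(P)$, so $c$ is central in $P\langle\alpha\rangle$. Comparing orders in the equality $(\alpha^{-1})^a=c(\alpha^{-1})^b$ gives $c=1$.

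(b) The image of the endomorphism $t\mapsto[t,x]$ of $T$ is divisible. By (a) it lies in the finite set $\E(x)$, so it is trivial.
\end{proof}

The second fact is a form of Wielandt's subnormality criterion \cite{wie}. We include a derivation from a theorem of Guralnick and Tracey \cite[Theorem~1.4]{gu-tr}, which says that a finite group $J$ with an automorphism $\alpha$ such that $J=[J,\alpha]$ is generated by its $\alpha$-recurrent elements.

\begin{lemma}\label{l-wie}
Let $U$ be a subgroup of a finite group $K$. If $\E(u)\subseteq U$ for all $u\in U$, then $U$ is subnormal in $K$.
\end{lemma}

\begin{proof}
For $u\in U$, let $K_u$ be the last term of the series $K\geq[K,u]\geq[[K,u],u]\geq\cdots$. Then $K_u\langle u\rangle$ is subnormal in $K$, and $K_u\leq U$ by the theorem just quoted. So $U$ is a join of subnormal subgroups.
\end{proof}

\section{Locally finite normal subgroups}\label{s-lf}

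We start from the finite case of Theorem~\ref{t-main}.

\begin{theorem}[{\cite[Theorem~3.1]{ks19}}]\label{t-finite}
There is an integer $f=f(m)$ such that $|\gamma_\infty(K)|\leq f$ for every finite group $K\in\X_m$.
\end{theorem}

The letter $f$ keeps this meaning from now on. The \emph{locally finite radical} of a group is its largest locally finite normal subgroup. For $G\in\X_m$, let $\Gamma(G)$ be the subgroup generated by those recurrent elements of $G$ that lie in the locally finite radical. It is a characteristic subgroup, equal to $\gamma_\infty(G)$ when $G$ is finite. It will be the subgroup $N$ of Theorem~\ref{t-main}.

\begin{proposition}\label{p-gamma}
Let $G\in\X_m$. Then $\Gamma(G)$ is finite of $m$-bounded order, and $G/\Gamma(G)$ is reduced.
\end{proposition}

\begin{proof}
Let $L$ be the locally finite radical. For $x\in G$, let $\Delta_x$ be the normal closure of $\E(x)\cap L$ in $L\langle x\rangle$. If $K\leq L$ is finite and $x$-invariant, then $K\langle x\rangle$ has a finite quotient in which $K$ embeds. By Theorem~\ref{t-finite}, the normal closure of $\E(x)\cap K$ in $K\langle x\rangle$ has order at most $f$. As $\Delta_x$ is the directed union of these closures, $|\Delta_x|\leq f$.

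Let $z\in\E(x)\cap L$ and $c\in C_L(\Delta_x)$. We claim that $z\in\R(g)$ for some $g\in c\Delta_x$. Choose $n\geq 1$ such that $y\mapsto[y,{}_nx]$ is the identity on $\E(x)$ and $e=[c,{}_nx]\in\E(x)$. Since $C_L(\Delta_x)$ is $x$-invariant, $e\in Z(\Delta_x)$. For $g=ce^{-1}z$, formula \eqref{e-prod} gives $[g,{}_nx]=ee^{-1}z=z$, which proves the claim.

Now let $z_1,\dots,z_k$ be distinct recurrent elements of $G$ lying in $L$, say $z_i\in\E(x_i)$. Let $K$ be the finite subgroup generated by the $\Delta_{x_i}$. The subgroup $C_K(\Delta_{x_i})$ has index at most $f!$ in $K$, so it meets at least $|K|/(f\cdot f!)$ cosets of $\Delta_{x_i}$. Counting the pairs $(g,i)$ with $g\in K$ and $z_i\in\R(g)$, we obtain
$$
\frac{k|K|}{f\cdot f!}\leq m|K|.
$$
Thus $\Gamma(G)$ is generated by a normal set of at most $mf\cdot f!$ elements, each of order at most $f$. By Dicman's lemma \cite[14.5.7]{rob} and its proof, $|\Gamma(G)|$ is $m$-bounded.

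Since recurrent elements lift, the locally finite radical $L/\Gamma(G)$ of $\bar G=G/\Gamma(G)$ contains no nontrivial recurrent element of $\bar G$. The elements of $\bar G$ with finite conjugacy classes form a normal subgroup, the $FC$-centre. Its elements of finite order form a locally finite subgroup with torsion-free abelian quotient \cite[\S\,14.5]{rob}. A recurrent element in the $FC$-centre has trivial image in this quotient. So it lies in the locally finite radical and is trivial.
\end{proof}

The following lemma makes induction on $m$ possible.

\begin{lemma}\label{l-drop}
If $G\in\X_m$ and $\Gamma(G)\ne1$, then $G/\Gamma(G)\in\X_{m-1}$.
\end{lemma}

\begin{proof}
After factoring out a suitable normal subgroup of $G$ contained in $\Gamma=\Gamma(G)$, we may assume that $\Gamma$ is a minimal normal subgroup. It contains a nontrivial $x$-recurrent element $z$ for some $x\in G$. Put $C=C_G(\Gamma)$, and let $g\in G$. It suffices to find $g'\in g\Gamma$ with $\R(g')\cap\Gamma\ne\{1\}$, since then the image of $\R(g')$ in $G/\Gamma$ has at most $m-1$ elements. Suppose that there is no such $g'$.

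All elements of $g\Gamma$ are then right Engel in the finite-by-cyclic group $\Gamma\langle g\rangle$. They generate this group, so it is nilpotent by Baer's theorem. Hence $\Gamma$ is an elementary abelian $p$-group on which $g$ induces a $p$-automorphism. Now $G/C$ is a finite quotient of the reduced group $G/\Gamma$, and is nilpotent by Lemma~\ref{l-thin}(c). It acts faithfully and irreducibly on $\Gamma$, so it is a $p'$-group. Therefore $g\in C$.

By Lemma~\ref{l-thin}(b) applied to $G/\Gamma$, there is $y\in xC$ such that $[g,{}_ny]\in\Gamma$ for all large $n$. By our supposition, $[g,{}_ny]=1$ for all large $n$. But then \eqref{e-prod} gives $[gz,{}_ny]=[z,{}_nx]$ for all large $n$. So $z\in\R(gz)$, a contradiction.
\end{proof}

In view of Proposition~\ref{p-gamma}, Theorem~\ref{t-main} amounts to the assertion that \emph{every reduced group in $\X_m$ is an Engel group}. This is clear for $m=1$.

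\medskip
\emph{Until the end of the proof of Theorem~\ref{t-main} we fix $m\geq2$ and assume that the assertion holds for $\X_{m-1}$.}
\medskip

Call a group $H\in\X_m$ \emph{tame} if $\Gamma(H)\ne1$. By Proposition~\ref{p-gamma}, Lemma~\ref{l-drop} and the induction hypothesis, if $H$ is tame, then $H/\Gamma(H)$ is an Engel group. So the finite group $\Gamma(H)$ contains all recurrent elements of $H$. We now show that the nontrivial ones have commensurable centralizers, even in a larger group.

\begin{lemma}\label{l-comm}
Let $H$ be a tame subgroup of $G\in\X_m$, and let $z\ne1$ be a recurrent element of $H$. Then $C_G(z)\sim C_G(\Gamma(H))$.
\end{lemma}

\begin{proof}
Put $\Gamma=\Gamma(H)$ and
$$
W=\{g\in G\mid C_G(z)\vle C_G(g)\}.
$$
This is a subgroup, and by \eqref{e-cent} it contains $\E(g)$ and $\R(g)$ for each $g\in W$. Since $\Gamma$ is finite and contains $z$, we only need to show that $\Gamma\leq W$.

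Suppose that a finite subgroup $V\leq W$ is normalized by a subgroup $L$ and contains a nontrivial recurrent element of $L$. Then $N=N_G(V)$ is tame, and
$$
C_G(z)\vle C_G(V)\leq N\vle C_G(\Gamma(N)).
$$
So $\Gamma(N)\leq W$, and the recurrent elements of $L$ generate a finite subgroup $V_1$ of $W$. If moreover $L$ is a normal subgroup of $H$, then the same argument applies to the pair $V_1,H$ and gives $\Gamma\leq W$. It is therefore enough to find such a pair $V,L$ with $L$ normal in $H$.

The subgroup $U=W\cap\Gamma$ is subnormal in $\Gamma$ by Lemma~\ref{l-wie}. If $U$ has a component (a subnormal quasisimple subgroup), take this component for $V$, and the product of all components of $\Gamma$ for $L$.

Otherwise $C_U(F(U))\leq F(U)\leq F(\Gamma)$. We claim that $F(U)$ contains a nontrivial $y$-recurrent element for some $y\in H$. If $U$ is nilpotent, then $z$ is one. If $U$ is not nilpotent, then $F(U)\not\leq Z_\infty(U)$; for otherwise $\gamma_\infty(U)$, which centralizes $Z_\infty(U)$, would lie in $F(U)$ and so in $Z_\infty(U)$. In this case the claim follows from Baer's theorem. Passing to a primary component of the element found, we obtain a prime $p$ such that, with $P=O_p(\Gamma)$, the subgroup $V=U\cap P$ contains a $y$-recurrent element $u\ne1$.

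Let $L$ be the normal subgroup of $H$ generated by all $t\in H$ that induce $p'$-automorphisms on $P$. For such an element $t$ and $v\in V$, Lemma~\ref{l-coprime}(a) gives $[v,t]\in\R(v)\cap P\subseteq V$. Hence $L$ normalizes $V$. Let $x$ be a power of $y$ that induces on $P$ the $p'$-part of the automorphism induced by $y$. Then $y$ acts on $C_P(x)$ as a $p$-automorphism, so $u\notin C_P(x)$. Thus $[u,x]$ is a nontrivial $x$-recurrent element of $V\cap L$, as required.
\end{proof}

\section{Groups with a finite centralizer}\label{s-cent}

This section is devoted to the following result. Recall that a \emph{Chernikov group} is a finite extension of a direct product of finitely many quasicyclic groups; this product is its \emph{divisible part}.

\begin{proposition}\label{p-key}
If a group $G\in\X_m$ has an element with finite centralizer, then $G$ is a Chernikov group. In particular, $G$ is locally finite.
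\end{proposition}

\begin{lemma}\label{l-count}
Suppose that $G\in\X_m$ and that $x\in G$ has finite centralizer. Let $K$ be a locally finite subgroup containing $x$.

{\rm (a)} The set $\{h\in G\mid x^h\in K\}$ is a union of at most $|C_G(x)|$ cosets $hK$.

{\rm (b)} The image of $x$ has finite centralizer in every quotient of $G$ by a locally finite normal subgroup.

{\rm (c)} The group $K$ is a Chernikov group.

{\rm (d)} If the locally finite radical of $G$ is trivial, then so is its $FC$-centre.
\end{lemma}

\begin{proof}
(a) Let $h_1,\dots,h_r$ be elements of this set in distinct cosets, and let $K_0$ be the finite subgroup generated by the $x^{h_i}$. The map $h\mapsto x^h$ sends $\bigcup_ih_iK_0$ into $K_0$, and its fibres have at most $|C_G(x)|$ elements. Hence $r\leq|C_G(x)|$.

(b) If $L$ is the normal subgroup, apply (a) to $L\langle x\rangle$.

(c) The locally finite group $K/\Gamma(K)$ is Engel, so it is the direct product of its Sylow subgroups. By (b), the image of $x$ has finite centralizer in it. Therefore only finitely many Sylow subgroups are nontrivial, and each has an element with finite centralizer. A locally finite $p$-group with such an element is a Chernikov group \cite{bla}. Since $\Gamma(K)$ is finite, the result follows.

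(d) The $FC$-centre is now torsion-free abelian, so it meets $\E(x)$ trivially. If it contained $d\ne1$, the last nontrivial term of the sequence $[d,{}_nx]$ would be an element of infinite order in $C_G(x)$.
\end{proof}

We first treat the case where $x$ behaves like a left Engel element in finite subgroups. The proof combines Lemma~\ref{l-trap} with the argument by maximal intersections familiar from the Baer--Suzuki theorem. A related theorem of Sozutov \cite{soz} concerns an Engel element $x$ for which all the subgroups $\langle x,x^g\rangle$ are finite.

\begin{lemma}\label{l-baer}
Suppose that $G\in\X_m$, that $x\in G$ has finite centralizer, and that $x\in F(K)$ for every finite subgroup $K$ containing $x$. Then $G$ is locally finite.
\end{lemma}

\begin{proof}
Assume the contrary. Consider a chain of subgroups that contain $x$ and are not locally finite, and suppose that its intersection $K$ is locally finite. By Lemma~\ref{l-count}(a), some member $H$ of the chain misses all the cosets $hK\ne K$ with $x^h\in K$, and also misses the finite set $\E(x)\setminus K$. For $h\in H$, the inclusion $[h,x]\in K$ then implies $h\in K$. Every sequence $[h,{}_nx]$ with $h\in H$ reaches $\E(x)\cap H\subseteq K$. So $H=K$, which is absurd.

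By Zorn's lemma we may therefore assume that all proper subgroups containing $x$ are locally finite. Then $G$ is finitely generated. By Lemma~\ref{l-count}(b), and because finite subgroups lift, we may also factor out the locally finite radical. Now $G$ is infinite and reduced, and $x\ne1$.

Let $D$ be the conjugacy class of $x$. By hypothesis, $\langle D\cap H\rangle$ is locally nilpotent for every locally finite subgroup $H$. Let $M$ be a maximal subgroup of $G$ containing $x$. It is locally finite, so $M=N_G(M)=N_G(\langle D\cap M\rangle)$. The number of conjugates of $M$ containing $x$ is at least two by Lemma~\ref{l-trap}, and is finite by Lemma~\ref{l-count}(a). Among them choose $M_1\ne M_2$ with $D\cap M_1\cap M_2$ maximal, and put
$$
I=\langle D\cap M_1\cap M_2\rangle,\qquad P_i=\langle D\cap M_i\rangle\quad (i=1,2).
$$
The groups $P_1,P_2$ are distinct conjugate Chernikov groups. By the minimal condition, neither contains the other, and so $I<P_i$.

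We claim that some $g_i\in(D\cap M_i)\setminus I$ normalizes $I$. Otherwise $I=\langle D\cap N_{P_i}(I)\rangle$, so that $N_{P_i}(I)$ is self-normalizing in $P_i$. A locally nilpotent Chernikov group is hypercentral and has no proper self-normalizing subgroup. Hence $N_{P_i}(I)=P_i$ and $I=P_i$, a contradiction.

The subgroup $N_G(I)$ is proper and contains $x$, so it is locally finite. Therefore $\langle g_1,g_2\rangle$ is nilpotent. The sequence $[g_2,{}_ng_1]$, $n\geq0$, lies in $N_G(I)$, starts outside $M_1$, and reaches $1$. Let $h$ be its last term outside $M_1$. Then $g_1^h\in M_1$ and $M_1^h\ne M_1$. The intersection $M_1\cap M_1^h$ contains both $I$ and the element $g_1^h\in D\setminus I$. This contradicts the choice of $M_1,M_2$.
\end{proof}

\begin{lemma}\label{l-tame}
A tame group $H$ having an element with finite centralizer is a Chernikov group.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l-count}(b) and~\ref{l-baer}, the Engel group $H/\Gamma(H)$ is locally finite. Now apply Lemma~\ref{l-count}(c).
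\end{proof}

We now begin the proof of Proposition~\ref{p-key}. For the rest of the section, let $G$ be a counterexample and $x\in G$ an element with finite centralizer, the pair being chosen so that the order of $x$ is as small as possible. By Lemma~\ref{l-count}, the group $G$ is not locally finite, and we may assume that its locally finite radical and its $FC$-centre are trivial. In particular, $G$ is infinite and reduced. Let $\Phi$ be the set of elements of $G$ with finite centralizer.

\begin{lemma}\label{l-torus}
Let $y\in G$ have finite order prime to $p$, and suppose that $C_G(y)$ is a Chernikov group. Then $C_G(y)$ has no quasicyclic $p$-subgroup.
\end{lemma}

\begin{proof}
Let $T$ be the $p$-component of the divisible part of $C_G(y)$. If $y^h\in N_G(T)$, then $y^h$ centralizes $T$ by Lemma~\ref{l-coprime}(b). Hence $T\leq T^h$, and $T=T^h$ by the minimal condition. By Lemma~\ref{l-trap}, the subgroup $T$ is normal in $G$, so it is trivial.
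\end{proof}

\begin{lemma}\label{l-prime}
The element $x$ has prime-power order, and $\Phi$ contains no involution.
\end{lemma}

\begin{proof}
Suppose that $x=ab$, where $a,b$ are nontrivial powers of $x$ of coprime orders. In $C_G(a)/\langle a\rangle$ the image of $x$ has finite centralizer and smaller order. So $C_G(a)$ is a Chernikov group. By Lemma~\ref{l-torus}, its divisible part involves only primes dividing $|a|$. This divisible part is centralized by $b$, by Lemma~\ref{l-coprime}(b), and hence by $x$. So it is trivial, and $a\in\Phi$, contrary to the choice of $x$.

Suppose that $t\in\Phi$ is an involution. Then $[y,{}_nt]=(t^yt)^{(-2)^{n-1}}$ for $n\geq1$. If this element is trivial, then $\langle t,t^y\rangle$ is a finite $2$-group, and its centre lies in $C_G(t)\cap C_G(t)^y$. So $y$ conjugates some nontrivial element of the finite group $C_G(t)$ into $C_G(t)$. As the $FC$-centre is trivial, such elements $y$ form a thin set. By Lemma~\ref{l-thin}(a) the whole of $G$ is then thin, a contradiction.
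\end{proof}

Call a finite subgroup of $G$ \emph{regular} if its order is divisible by at least two primes and all its nontrivial elements lie in $\Phi$.

\begin{lemma}\label{l-regular}
Let $K$ be a finite subgroup containing a $p$-element $a\in\Phi$. Then $K$ is either a $p$-group or regular, and $K$ is soluble of odd order. Every regular subgroup lies in a maximal finite subgroup of $G$.
\end{lemma}

\begin{proof}
We first show that for all such $K$ and $a$
\begin{equation}\label{e-hyper}
K\setminus Z_\infty(K)\subseteq\Phi .
\end{equation}
We may assume that $K$ is not nilpotent. Then $N=N_G(\Gamma(K))$ is tame and contains $a$, so it is a Chernikov group by Lemma~\ref{l-tame}. Let $g\in K\setminus Z_\infty(K)$. By Baer's theorem, $\R(g)$ contains a nontrivial recurrent element $z$ of $K$. By \eqref{e-cent} and Lemma~\ref{l-comm},
$$
C_G(g)\vle C_G(z)\vle N.
$$
Thus $C_G(g)$ is a Chernikov group, and \eqref{e-hyper} will follow once we show that the divisible part $T$ of $N$ is trivial. By Lemma~\ref{l-coprime}(b) applied to $a$, the group $T$ is a $p$-group. Since $K/Z_\infty(K)$ is not a $p$-group, we can choose $g$ above to be a $p'$-element. Then $T\leq C_G(g)$ by Lemma~\ref{l-coprime}(b), and $T=1$ by Lemma~\ref{l-torus}.

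Next, let $\theta(a)$ be the subgroup generated by the $p'$-elements of $C_G(a)$ that are not in $\Phi$. By \eqref{e-hyper} these generators lie in $Z_\infty(C_G(a))$, so $\theta(a)$ is a finite $p'$-group. Suppose that $a^h$ normalizes $\theta(a)$. By \eqref{e-hyper} again, $\theta(a)$ lies in the hypercentre of $\theta(a)\langle a^h\rangle$, and so commutes with $a^h$. Hence $\theta(a)\leq\theta(a^h)=\theta(a)^h$, and $h$ normalizes $\theta(a)$. By Lemma~\ref{l-trap}, the subgroup $\theta(a)$ is normal in $G$, and therefore trivial.

Now suppose that $K$ is not a $p$-group, and let $b\in K$ be any element of prime order $q\ne p$. If $b\notin Z_\infty(K)$, then $b\in\Phi$ by \eqref{e-hyper}. If $b\in Z_\infty(K)$, then $b$ commutes with $a$, and $b\in\Phi$ because $\theta(a)=1$. Repeating the argument with $b$ in place of $a$, we see that the elements of order $p$ in $K$ also lie in $\Phi$. So $K$ is regular. In either case $K$ has odd order by Lemma~\ref{l-prime}, unless it is a $2$-group.

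It remains to exclude $p=2$. By Lemma~\ref{l-baer}, some non-nilpotent finite subgroup contains $a$. This subgroup is regular, so it has odd order, and $p$ is odd. Thus $|K|$ is odd, and $K$ is soluble by the Feit--Thompson theorem \cite{fe-th}.

Finally, let a finite subgroup $H$ contain elements $b,c\in\Phi$ of distinct prime orders. Each Sylow subgroup of $H/\gamma_\infty(H)$ centralizes the image of $b$ or of $c$. Hence $|H|\leq f\,|C_G(b)|\,|C_G(c)|$, and the last assertion follows.
\end{proof}

Note also that a finite subgroup meeting $\Phi$ has finite normalizer. So near $\Phi$ the group $G$ looks like a minimal simple group of odd order. We shall need the following facts about a finite soluble group $H$ of odd order and a Sylow $p$-subgroup $P$ of $H$. Here the \emph{rank} of a group is the largest dimension of an elementary abelian subgroup, and $J(P)$ is generated by the abelian subgroups of $P$ of maximal order.

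\begin{itemize}
\item[(O1)] For every $p$-subgroup $R$ we have $O_{p'}(N_H(R))=O_{p'}(C_H(R))\leq O_{p'}(H)$ \cite[Proposition~1.15]{be-gl}.

\item[(O2)] If $O_{p'}(H)=1$, then every abelian normal subgroup of $P$ lies in $O_p(H)$, and $Z(J(P))$ is normal in $H$ (Hall--Higman and Glauberman; see \cite[Theorems~6.1 and~6.2]{be-gl}).

\item[(O3)] If a $p$-subgroup $X$ contains every element of order $p$ in $C_H(X)$, then every $X$-invariant $p'$-subgroup of $H$ lies in $O_{p'}(H)$ (Thompson and Bender \cite{ben67}).

\item[(O4)] Every noncyclic normal subgroup of $P$ contains an elementary abelian normal subgroup of $P$ of order $p^2$. If $P$ has rank at least $3$, then it has an abelian normal subgroup $X=C_P(X)$ of rank at least $3$ \cite[\S\,4]{be-gl}.

\item[(O5)] If $F(H)$ has rank at most $2$, then for every integer $k$ the group $H$ has a normal Hall subgroup for the set of primes greater than $k$ \cite[Theorem~4.20]{be-gl}.
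\end{itemize}

The first three steps of the next proof follow Bender \cite{ben70}; see also \cite[\S\S\,7--9]{be-gl}. We give them in full, since Sylow's theorem is not available in $G$.

\begin{lemma}\label{l-rank}
If a regular subgroup $M$ is a maximal finite subgroup of $G$, then $F(M)$ has rank at most $2$.
\end{lemma}

\begin{proof}
By maximality, $M$ is the normalizer in $G$ of each of its nontrivial normal subgroups. By Lemma~\ref{l-regular}, facts (O1)--(O5) apply to every finite subgroup that meets $M$ nontrivially. Put $F=F(M)$, and let $\pi$ be the set of prime divisors of $|F|$. Sylow subgroups of nilpotent groups are indicated by subscripts.

Suppose that $F_p$ has rank at least $3$, and let $P$ be a Sylow $p$-subgroup of $M$. Using (O4), we choose subgroups $U\leq A\leq X\leq F$ as follows.

\emph{Case I: $|\pi|\geq2$.} Let $U\leq F_p$ be an elementary abelian normal subgroup of $P$ of order $p^2$. Let $A_0\leq F_p$ be elementary abelian of order $p^3$. Put $A=UC_{A_0}(U)$ and $X=C_F(A)$. Since $|A_0:C_{A_0}(U)|\leq p$, and $A=A_0$ if $U\leq A_0$, the rank of $A$ is at least $3$.

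\emph{Case II: $\pi=\{p\}$.} Here $O_{p'}(M)=1$. Let $X=C_P(X)$ be an abelian normal subgroup of $P$ of rank at least $3$; then $X\leq F$ by (O2). Put $A=\Omega_1(X)$, and let $U\leq A$ be a normal subgroup of $P$ of order $p^2$.

In both cases $A$ is an elementary abelian subgroup of $Z(X)$ of rank at least $3$, and $Z(F)\leq C_F(X)\leq X$. Hence $C_G(X_s)\leq N_G(Z(F_s))=M$ for each $s\in\pi$. A $\pi'$-element of $M$ centralizing $X$ centralizes $F$, by coprime action, and so is trivial. Thus $C_G(X)$ is a $\pi$-subgroup of $M$. In Case~II it is a $p$-subgroup normalized by $P$, so it equals $C_P(X)=X$.

\medskip
\emph{Step 1. If $H\geq X$ is a finite subgroup, then every $X$-invariant $\pi'$-subgroup $Y$ of $H$ lies in $O_{\pi'}(H)$.}

In Case~II this is (O3). Consider Case~I. For $r\in\pi$ we have $M\cap H=N_H(Z(F_r))$, so (O1) gives
\begin{equation}\label{e-bal}
O_{r'}(M)\cap H\leq O_{r'}(H).
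\end{equation}
Since $[Y\cap M,X]\leq Y\cap F=1$ and $C_G(X)$ is a $\pi$-group, $Y\cap M=1$. Given $r\in\pi$, choose $s\in\pi\setminus\{r\}$. Then $C_Y(X_s)=1$, so $Y=[Y,X_s]\leq O_{r'}(H)$ by \eqref{e-bal}. As this holds for all $r\in\pi$, we get $Y\leq O_{\pi'}(H)$.

\medskip
\emph{Step 2. The subgroup $X$ normalizes no nontrivial finite $\pi'$-subgroup of $G$.}

Otherwise, for some prime $q\notin\pi$, the set $\mathcal Q$ of finite $X$-invariant $q$-subgroups has a nontrivial member. Each $Q\in\mathcal Q$ satisfies $Q=[Q,X]\leq\gamma_\infty(QX)$, so $|Q|\leq f$, and $Q$ lies in a maximal member of $\mathcal Q$. If $H\geq X$ is finite, then $X$ acts coprimely on $O_{\pi'}(H)$ with no nontrivial fixed points. So $O_{\pi'}(H)$ has a unique maximal $X$-invariant $q$-subgroup. By Step~1, the members of $\mathcal Q$ contained in $H$ therefore generate a member of $\mathcal Q$.

Suppose that $\mathcal Q$ has distinct maximal members $Q_1,Q_2$, and choose them with $I=Q_1\cap Q_2$ of largest order. We claim that there is a finite subgroup $H\geq X$ with $Q_i\cap H>I$ for $i=1,2$. If $I\ne1$, then $IX$ is regular, and we take $H=N_G(I)$. If $I=1$, choose a subgroup $A_1$ of index $p$ in $A$ with $C_{Q_1}(A_1)\ne1$. Since $A_1$ is noncyclic, there is $1\ne a\in A_1$ with $C_{Q_2}(a)\ne1$, and we take $H=C_G(a)$. Now some maximal member $Q_3$ contains both $Q_1\cap H$ and $Q_2\cap H$. The choice of $I$ forces $Q_1=Q_3=Q_2$, a contradiction.

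So $\mathcal Q$ has a largest member $Q\neq 1$. If $X\leq X_1\trianglelefteq X_2$ and $X_1$ normalizes $Q$, then all $X_2$-conjugates of $Q$ lie in $\mathcal Q$, and $X_2$ normalizes $Q$. As $X$ is subnormal in $M$, it follows that $M$ normalizes $Q$. By the maximality of $M$ we obtain $Q\leq O_q(M)=1$, a contradiction.

\medskip
Fix a nontrivial element $z\in U\cap Z(P)$.

\medskip
\emph{Step 3. We have $C_G(z)\leq M$. If $z^h$ centralizes $U$, then $h\in M$.}

In Case~I, put $O=O_{p'}(M)\ne1$. Let $1\ne u\in U$ and $H=C_G(u)$. We claim that $O_{p'}(H)=O$. The group $H$ contains $X$ and $O$, so $O\leq O_{p'}(H)$ by \eqref{e-bal}. By Step~2, the prime divisors $r$ of $|F(O_{p'}(H))|$ lie in $\pi\setminus\{p\}$. For each of them $X_p\leq O_{r'}(H)$ by \eqref{e-bal}, so $X_p$ centralizes $O_r(H)$. Thus $X_p$ centralizes the Fitting subgroup of $O_{p'}(H)$, and by coprime action it centralizes $O_{p'}(H)$. Hence $O_{p'}(H)$ lies in $M$, and $O_{p'}(H)\leq O_{p'}(C_M(u))\leq O$ by (O1). This proves the claim, which gives $C_G(z)\leq N_G(O)=M$.

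If $y=z^h$ centralizes $U$, then $O^h=O_{p'}(C_G(y))$ is $U$-invariant. So it is generated by the subgroups $C_{O^h}(u)$ with $1\ne u\in U$. Each of these is a normal $p'$-subgroup of the centralizer of $y$ in $C_G(u)$, and lies in $O_{p'}(C_G(u))=O$ by (O1). Hence $O^h=O$ and $h\in M$.

In Case~II, let $V$ be either $X$ or $U$, and consider the condition
\begin{equation}\label{e-char}
O_{p'}(N_G(R))=1\quad\text{for every $V$-invariant $p$-subgroup $R\ne1$ of $M$}.
\end{equation}
We claim that if \eqref{e-char} holds, then every finite subgroup $H\geq V$ with $O_{p'}(H)=1$ lies in $M$. Take a counterexample $H$ for which a Sylow $p$-subgroup $S\geq V$ of $H\cap M$ has largest order, and put $R=Z(J(S))$. If $S$ is a Sylow subgroup of $M$, then $N_G(R)=M$ by (O2). If not, then $N_G(R)\cap M$ has a $p$-subgroup larger than $S$, so $N_G(R)\leq M$ by \eqref{e-char} and the choice of $H$. In both cases $N_H(S)\leq N_G(R)\leq M$, so $S$ is a Sylow subgroup of $H$. Now (O2) gives $H\leq N_G(R)\leq M$, which proves the claim.

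By Step~2, every finite subgroup $H\geq X$ has $O_{p'}(H)=1$. So the claim applies with $V=X$ and shows that $C_G(u)\leq M$ for all $1\ne u\in U$. Condition \eqref{e-char} for $V=U$ follows. Indeed, $O_{p'}(N_G(R))$ is generated by its intersections with these centralizers, so it lies in $O_{p'}(N_M(R))$, which is trivial by (O1). If now $z^h$ centralizes $U$, then $U\leq C_G(z^h)\leq M^h$. The claim with $V=U$ gives $M^h=M$, that is, $h\in M$.

\medskip
\emph{Step 4. The contradiction.}

By Lemma~\ref{l-trap} there is $h\notin M$ with $z^h\in M$. Multiplying $h$ on the right by an element of $M$, we may assume that $y=z^h\in P$. By Step~3 we have $[U,y]\ne1$, while $[U,P]\leq\langle z\rangle$. Hence $B=\langle z,y\rangle$ is elementary abelian of order $p^2$, and some element of $U$ induces on $B$ a nontrivial transvection fixing $z$.

Since $z$ commutes with $y$, the $p$-element $z^{h^{-1}}$ lies in $C_G(z)$. As $P\leq C_G(z)\leq M$, there is $c\in C_G(z)$ such that $z^k\in P$ for $k=h^{-1}c$. Here $k\notin M$, $y^k=z$, and $B^k=\langle z,z^k\rangle$. The previous paragraph, with $k$ in place of $h$, shows that $N_G(B^k)$ induces a nontrivial transvection of $B^k$ fixing $z$. Hence $N_G(B)$ induces a nontrivial transvection of $B$ fixing $y$. Our two transvections of $B$ generate $SL_2(p)$, which has even order. But $N_G(B)$ is finite of odd order by Lemma~\ref{l-regular}.
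\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-key}]
Let $a\in\Phi$ be a $p$-element for some prime $p$; such an element exists by Lemma~\ref{l-prime}. By Lemma~\ref{l-baer}, there is a finite subgroup $K$ with $a\in K\setminus F(K)$. By Lemma~\ref{l-regular}, it lies in a regular maximal finite subgroup. So by Lemma~\ref{l-rank} and (O5), the group $K$ has normal Hall subgroups $Q$ and $Q_1$ for the primes greater than $p$ and for the primes not less than $p$, respectively.

The normal subgroup $C_{Q_1}(Q)$ of $K$ is the direct product of $Z(Q)$ and a $p$-group. It is therefore nilpotent and does not contain $a$. Hence $1\ne[Q,a]\leq\gamma_\infty(K)$. Since $K$ is regular, $\Phi$ contains an element of prime order $q$ with $p<q\leq f$. Repeating the argument gives an infinite increasing sequence of primes not exceeding $f$, which is absurd.
\end{proof}

\section{Arbitrary groups}\label{s-gen}

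In this section we finish the proof of Theorem~\ref{t-main}. Let $G\in\X_m$. To each $x\in G$ that is not left Engel we attach the commensurator of the centralizer of its left sink:
$$
S(x)=\{g\in G\mid C_G(\E(x))^g\sim C_G(\E(x))\}.
$$
This subgroup contains $x$ and $C_G(\E(x))$, and $S(x^g)=S(x)^g$. We shall show that it satisfies the hypothesis of Lemma~\ref{l-trap}.

\begin{lemma}\label{l-S}
Suppose that $x\in G$ is not left Engel, and put $S=S(x)$.

{\rm (a)} The group $S$ is tame, and $\E(x)\subseteq\Gamma(S)$.

{\rm (b)} The group $C_G(\Gamma(S))$ is a subgroup of finite index in $S$, and $S$ is its own commensurator. In particular, $N_G(S)=S$.

{\rm (c)} If $y\in S$ is not left Engel in $S$, then $S(y)=S$.

{\rm (d)} If $w\in\Gamma(S)$ is not left Engel in $G$, then $S(w)=S$.
\end{lemma}

\begin{proof}
(a) Put $C=C_G(\E(x))$ and $W=\{g\in G\mid C\vle C_G(g)\}$. Then $W$ is a normal subgroup of $S$ containing $\E(x)$. Some positive power of $x$ lies in $C$, so $\langle x\rangle$ has finite orbits on $W$. Hence every finite subset of $W$ lies in a finitely generated $x$-invariant subgroup $V$ with $\E(x)\subseteq V\leq W$.

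For such a subgroup $V$, put $H=V\langle x\rangle$ and $Y=C_H(V)$. If $g\in H$ commutes with $x$ modulo $Y$, then $x^g$ and $x$ act on $V$ in the same way, so that $\E(x)^g=\E(x^g)\cap V=\E(x)$. Since $\E(x)$ is finite and $V$ is finitely generated,
$$
N_H(\E(x))\vle C\cap H\vle Y.
$$
Thus the image of $x$ has finite centralizer in the finitely generated group $H/Y$. By Proposition~\ref{p-key} this group is finite. So $V/Z(V)$ is finite, and $V'$ is finite by Schur's theorem.

It follows that the elements of finite order in $W$ form a locally finite normal subgroup $W_0$ of $S$, and that $W/W_0$ is torsion-free abelian. Therefore $\E(x)\subseteq W_0$, which proves (a).

(b) Since $\Gamma(S)$ is finite and contains $\E(x)$, we have $S\vle C_G(\Gamma(S))\leq C\leq S$. Commensurable subgroups have the same commensurator.

(c) Choose $1\ne z\in\E(y)\cap S$. This is a recurrent element of both $S$ and $S(y)$. By (b) and Lemma~\ref{l-comm}, we have $S\sim C_G(z)\sim S(y)$. Taking commensurators gives $S=S(y)$.

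(d) We have $C\leq S\vle C_G(w)$, so $\E(w)\subseteq W\leq S$ by \eqref{e-cent}. Hence $w$ is not left Engel in $S$, and (c) applies.
\end{proof}

\begin{lemma}\label{l-left}
The left Engel elements of a tame group $H$ form a subgroup.
\end{lemma}

\begin{proof}
Put $\Gamma=\Gamma(H)$ and $\bar H=H/C_H(\Gamma)$. Since $H/\Gamma$ is an Engel group, an element is left Engel in $H$ if and only if its image in $\bar H$ is left Engel in the finite group $\Gamma\rtimes\bar H$. By Baer's theorem, this means that the image lies in $F(\Gamma\rtimes\bar H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
As explained in \S\,\ref{s-lf}, we must show that a reduced group $G\in\X_m$ is an Engel group. Suppose that $x\in G$ is not left Engel, and put $S=S(x)$ and $\Gamma=\Gamma(S)$. Since $S$ is tame and $G$ is reduced, $S\ne G$. By Lemma~\ref{l-trap} there is $h\notin S$ such that $y=x^h\in S$. Put $S_1=S(y)=S^h$, so that $S_1\ne S$ by Lemma~\ref{l-S}(b).

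By Lemma~\ref{l-S}(c), the element $y$ is left Engel in $S$, whereas it is not left Engel in $S_1$. Every $w\in\Gamma\cap S_1$ is left Engel in $S_1$, since otherwise $S_1=S(w)=S$ by Lemma~\ref{l-S}(c),(d).

We claim that $\Gamma\leq S_1$. Let $u\in\Gamma$, and suppose that $[u,y]\in S_1$. Then $[u,y]$ is left Engel in $S_1$. By Lemma~\ref{l-left}, the element $y^u=y[u,y]^{-1}$ of $S_1$ is not left Engel in $S_1$. Hence $S_1^u=S(y^u)=S_1$ by Lemma~\ref{l-S}(c), and $u\in S_1$. For every $u\in\Gamma$ the sequence $[u,{}_ny]$ stays in $\Gamma$ and reaches $1$, so the claim follows by backward induction.

Thus $\Gamma$ consists of left Engel elements of $S_1$. In particular it is nilpotent, and so is $\Gamma(S_1)=\Gamma^h$. As $\E(y)\subseteq\Gamma(S_1)$, some Sylow $q$-subgroup $Q$ of $\Gamma(S_1)$ contains a nontrivial $y$-recurrent element.

Let $A$ be the group of automorphisms of $Q$ induced by $\Gamma\langle y\rangle\leq S\cap S_1$. It is generated by left Engel elements, so it is nilpotent; let $A_q$ be its Sylow $q$-subgroup. The images of elements of $\Gamma$ are left Engel in $Q\rtimes A$, so they lie in $A_q$ by Baer's theorem. The image of $y$ does not lie in $A_q$, by the choice of $Q$. Its $q'$-part $\alpha$ is therefore nontrivial, and it commutes with $A_q$. By Thompson's $P\times Q$ lemma \cite[8.2.8]{ku-st}, the automorphism $\alpha$ acts nontrivially on $Q_0=C_Q(A_q)$.

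Since $y$ acts on $Q_0$ as $\alpha$ does, $Q_0$ contains a nontrivial $y$-recurrent element by Lemma~\ref{l-coprime}(a). But $Q_0\leq C_G(\Gamma)\leq S$, and $y$ is left Engel in $S$. This contradiction completes the induction on $m$. By Proposition~\ref{p-gamma}, the theorem holds for every $G\in\X_m$ with $N=\Gamma(G)$.
\end{proof}

\begin{corollary}\label{c-index}
Let $G$ be a group in which every element has a right Engel sink of cardinality at most $m$. Then $G$ has a characteristic Engel subgroup of $m$-bounded index. If $G$ is torsion-free, or infinite simple, or a $p$-group, then $G$ is itself an Engel group.
\end{corollary}

\begin{proof}
Put $\Gamma=\Gamma(G)$. The subgroup $C_G(\Gamma)$ is characteristic and has $m$-bounded index. It is a central extension of an Engel group, so it is Engel. If $G$ is torsion-free or infinite simple, then $\Gamma=1$. If $G$ is a $p$-group, then every sequence $[g,{}_nx]$ enters the finite $p$-group $\Gamma\langle x\rangle$, and so reaches $1$.
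\end{proof}

\end{document}
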